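\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The intersection form of a toric hyperk\"ahler variety
as a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives an elementary proof of the theorem of Hausel and Swartz that
a smooth toric hyperk\"ahler variety has a definite intersection form. We push
a middle dimensional cycle to one side of a real hypersurface and intersect it
with its mirror image. Up to a fixed sign the result is a sum of squares. No
prior knowledge of the cohomology of the variety is needed.
\end{abstract}

\section{Introduction}

Hitchin \cite{hitchin} showed that if a K\"ahler form of a complete
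hyperk\"ahler manifold $M^{4m}$ has a primitive of linear growth, then the
$L^2$ harmonic forms on $M$ all have degree $2m$ and their pairing is
definite, of sign $(-1)^m$. This leads one to ask whether the topological
intersection form on $H^{2m}_{cpt}(M,\R)$ is definite too. When it is, every
non-zero class in this space gives a non-zero $L^2$ harmonic form.

Nakajima \cite{nakajima} proved definiteness for quiver varieties. Hausel and
Swartz \cite{hausel-swartz} proved it for the toric hyperk\"ahler varieties
$Y(A,\theta)$ of \cite{bielawski-dancer,hausel-sturmfels}, which are the
hyperk\"ahler quotients of $\HH^n$ by a subtorus $T^d\subset T^n$. Our purpose
is to give a simpler proof of their result.

\begin{thm}[Hausel--Swartz]
\label{main}
Let $Y=Y(A,\theta)$ be a smooth toric hyperk\"ahler variety of real dimension
$4m$, where $m=n-d$. Then $(-1)^m\int_Y\eta\wedge\eta>0$ for every non-zero
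$\eta\in H^{2m}_{cpt}(Y,\R)$.
\end{thm}

We know of three earlier routes to this statement. The original one finds a
basis of compact toric Lagrangian subvarieties, computes their intersection
numbers by the excess intersection formula, and identifies the resulting
matrix with a Gram matrix in the homology of a matroid complex. Eberhardt and
Mautner \cite[Section 2]{eberhardt-mautner} have reworked the last step and
extended it to oriented matroids. The second route applies the Hodge index
theorem of de Cataldo and Migliorini \cite{dcm1,dcm2} to the affinization map
of $Y$, which is semismall \cite{kaledin}. The third is localization in
equivariant cohomology. By this method Braden, Licata, Proudfoot and Webster
\cite[Section 6.2]{blpw} obtain, for a large class of symplectic resolutions,
an orthonormal basis for an equivariant intersection form, indexed by the
torus fixed points.

Like the first and third routes, ours ends with one square for each fixed
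point. However, we get there by moving a single arbitrary cycle. We need no
basis for the homology, no Betti numbers or hyperplane arrangements, and no
characteristic classes, Hodge theory or equivariant cohomology. Besides the
definition of $Y$ we use only textbook homology theory and the fact that a
complex quasi-projective variety can be triangulated \cite{lojasiewicz}.

Poincar\'e duality turns the form in Theorem~\ref{main} into the intersection
product $\alpha\cdot\beta$ on $H_{2m}(Y,\R)$. We will write down a Morse
function $f$ on $Y$ with a finite set $P$ of critical points, all of index
$2m$ and all on the level $f=0$. In terms of small descending discs $D_p$ at
these points, the intersection product is as follows.

\begin{thm}
\label{squares}
Every $\alpha\in H_{2m}(Y,\R)$ is represented by a cycle
$\sum_{p\in P}c_pD_p+E$, where $c_p\in\R$ and $E$ is a chain in $\{f<0\}$.
For any such cycle
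\begin{equation}
\label{formula}
\alpha\cdot\alpha=(-1)^m\sum_{p\in P}c_p^2,
\end{equation}
and if all the $c_p$ vanish then $\alpha=0$.
\end{thm}

Theorem~\ref{main} is an immediate consequence. The last assertion of
Theorem~\ref{squares} comes from an explicit shear, given in the next section.
Formula (\ref{formula}) is proved in the final section, using an involution
which is isotopic to the identity and changes the sign of $f$.

Several ingredients are borrowed. The unsheared case $t=0$ of the homotopy
below goes back to Goto \cite{goto} and Bielawski and Dancer
\cite{bielawski-dancer}. The involution belongs to the circle action studied
by Harada and Proudfoot \cite{harada-proudfoot}. The discs $D_p$ are local
Lefschetz thimbles, and pairing opposite thimbles is a classical device of
Picard--Lefschetz theory \cite{agv}. We have not seen the shear, or this use
of the involution, elsewhere.

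\section{Moving cycles}

We begin by recalling the construction of $Y$ from
\cite{bielawski-dancer,hausel-sturmfels}. Let $A=[a_1,\dots,a_n]$ be an
integer matrix mapping $\Z^n$ onto $\Z^d$. An element $\tau$ of the compact
torus $T^d$ acts on $\HH^n=\C^n\times\C^n$ by
$(z_i,w_i)\mapsto(\tau^{a_i}z_i,\tau^{-a_i}w_i)$. Define invariant functions
$x:\HH^n\to\R^n$ and $y:\HH^n\to\C^n$ by
$$x_i=\tfrac12\left(|z_i|^2-|w_i|^2\right),\qquad y_i=z_iw_i.$$
Then
$$Y=N/T^d,\qquad\text{where } N=\{(z,w): Ax=\theta,\ Ay=0\},$$
and we give $Y$ its complex orientation. The {\it support} of a point is the
set $J=\{j:(z_j,w_j)\neq(0,0)\}$. In the smooth case $\theta$ is generic (not
in the span of fewer than $d$ columns) and $A$ is unimodular (its non-zero
$d\times d$ minors are $\pm1$). Since $\theta=\sum_{j\in J}x_ja_j$, it follows
that
\begin{equation}
\label{free}
\text{at every point of $N$ the columns $a_j$, $j\in J$, generate $\Z^d$.}
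\end{equation}
In other words $T^d$ acts freely on $N$. This is all that we assume.

The Hopf map $(z_i,w_i)\mapsto(x_i,y_i)\in\R\times\C$ is a submersion away
from the origin, and
\begin{equation}
\label{moduli}
|z_i|^2=\sqrt{x_i^2+|y_i|^2}+x_i,\qquad |w_i|^2=\sqrt{x_i^2+|y_i|^2}-x_i.
\end{equation}

Let $L\subset Y$ be the subvariety $y=0$. Imposing $z_i=0$ or $w_i=0$ for each
$i$ covers $L$ by finitely many smooth K\"ahler quotients of $\C^n$ by $T^d$.
So $L$ has real dimension $2m$.

\begin{prop}
\label{move}
{\rm (a)} Every homology class of $Y$ is represented by a cycle in~$L$.

\noindent{\rm (b)} Every $2m$-cycle in the open set where the vector $\re y$
is non-zero is null-homologous in $Y$.
\end{prop}

{\em Proof:} For $s\in[0,1]$ and $t\in\R$ we lift the shear
$$(x,y)\mapsto(x+t\re y,\ sy)$$
to $\HH^n$. To do so, keep the arguments of all the $z_i$ and $w_i$, and give
them the moduli which (\ref{moduli}) prescribes for the new value of $(x,y)$.
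If $z_i$ or $w_i$ is zero then $y_i=0$, so $(x_i,y_i)$ does not move and the
new modulus of that coordinate is again zero. Hence the lift is well defined
and continuous in $(s,t,z,w)$. It commutes with $T^d$ and preserves $N$, so it
induces maps $\phi_{s,t}:Y\to Y$. Now $\phi_{1,0}$ is the identity, while each
$\phi_{0,t}$ has its image in $L$. This proves (a).

Let $Z$ be a cycle as in (b). The class $\beta=[\phi_{0,t}(Z)]\in H_{2m}(L)$
is independent of $t$, and its image in $H_{2m}(Y)$ is $[Z]$. As $t\to\infty$
we have $|x+t\re y|\to\infty$ uniformly on the compact set carrying $Z$. Thus
$\phi_{0,t}(Z)$ eventually misses any given point $q\in L$, and so $\beta$
maps to zero in $H_{2m}(L,L\setminus q)$. Triangulate $L$ and represent
$\beta$ by a simplicial cycle. Since $\dim L=2m$, taking $q$ inside a
$2m$-simplex shows that the coefficient of that simplex is zero. Therefore
$\beta=0$. \hfill$\square$

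\section{Intersecting a cycle with its mirror image}

A {\it circuit} is a non-zero vector of minimal support in
$\ker A\subset\R^n$. Up to scale there are finitely many, so we can fix
$\xi\in\R^n$ which is orthogonal to none of them. Define a function and an
involution on $Y$ by
$$f=\langle\xi,\re y\rangle,\qquad \sigma(z,w)=(z,-w).$$
Then $f\circ\sigma=-f$, and the maps $(z,w)\mapsto(z,e^{it}w)$ join $\sigma$
to the identity.

By a {\it descending disc} at a critical point we mean a small closed oriented
disc $\{v=0,\ |u|\leq\delta\}$ in local coordinates $(u,v)$ for which
$f=|v|^2-|u|^2$.

\begin{prop}
\label{local}
The set $P$ of critical points of $f$ is finite. Each $p\in P$ is fixed by
$\sigma$ and has a descending disc $D_p$ of dimension $2m$ which meets
$\sigma D_p$ transversally at $p$, with sign $(-1)^m$.
\end{prop}

{\em Proof:} Let $J$ be the support of a critical point $p$. Suppose that a
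circuit $\gamma$ is supported in $J$. As the Hopf map is a submersion for each
$j\in J$, there is a smooth path through $p$ along which $(x,y)$ equals
$(x(p),\,y(p)+t\gamma)$. It lies in $Y$ because $A\gamma=0$, and along it $f$
has derivative $\langle\xi,\gamma\rangle\neq0$, a contradiction. So the $a_j$,
$j\in J$, are independent, and by (\ref{free}) they form a basis of $\Z^d$.

Now $Ay=0$ forces $y(p)=0$, so for each $j\in J$ exactly one of $z_j,w_j$ is
non-zero at $p$. Every point of $Y$ near $p$ has a unique representative in
$N$ for which these $d$ coordinates are real and positive. The equations of
$N$ express the $(x_j,y_j)$, $j\in J$, as affine functions of the $(x_i,y_i)$,
$i\notin J$. By (\ref{moduli}) and $y_j=z_jw_j$, the normalized $(z_j,w_j)$
are then smooth functions of these $(x_i,y_i)$. It follows that $J$ determines
$p$, so that $P$ is finite, and that
$$(z_i,w_i)_{i\notin J}\in\C^m\times\C^m$$
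are smooth coordinates centred at $p$. Since $x_i$ and $y_i$ are quadratic,
these coordinates identify $T_pY$ with the complex subspace
$\C^m\times\C^m$ of $\C^n\times\C^n$. In particular they are positively
oriented.

After applying $\sigma$ we restore the normalization by an element $\tau$ with
$\tau^2=1$. So in our coordinates $\sigma$ has the form
$(z_i,w_i)\mapsto(\epsilon_iz_i,-\epsilon_iw_i)$, with $\epsilon_i=\pm1$.
For $i\notin J$ let $\gamma^i$ be the circuit supported in $J\cup\{i\}$ whose
$i$th entry is $1$. Then $y=\sum_{i\notin J}y_i\gamma^i$ on $Y$, so
$f=\sum_{i\notin J}\langle\xi,\gamma^i\rangle\re(z_iw_i)$. We absorb the
non-zero real number $\langle\xi,\gamma^i\rangle$ into $w_i$, which changes
neither the orientation nor the form of $\sigma$. With $z,w\in\C^m$ this gives
$$f=\re\sum_{i\notin J}z_iw_i=\tfrac14|w+\bar z|^2-\tfrac14|w-\bar z|^2.$$

Take $D_p$ in the graph $w=-\bar z$, oriented by the coordinate $z$. Then
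$\sigma D_p$ lies in the graph $w=\bar z$. It too is oriented by $z$, because
$z_i\mapsto\epsilon_iz_i$ is complex linear. The difference of the two graphs
is the invertible real linear map $z\mapsto2\bar z$ of $\C^m$. Hence they meet
transversally, with the sign of its determinant, which is $(-1)^m$.
\hfill$\square$

\bigskip

{\em Proof of Theorem~\ref{squares}:} Put $Y_-=\{f<0\}$. By
Proposition~\ref{move}(a) we can represent $\alpha$ by a cycle in $L$, where
$f=0$. Flow this cycle for a short time along the negative gradient of $f$.
Its non-critical points enter $Y_-$, so the new cycle lies in $Y_-\cup P$.

Choose disjoint open balls $B_p\supset D_p$ in the coordinates $(u,v)$,
shrinking the discs if necessary, and let $U=Y_-\cup\bigcup_pB_p$. By excision
$$H_{2m}(U,Y_-)=\bigoplus_{p\in P}H_{2m}(B_p,B_p\cap Y_-).$$
Here $B_p\cap Y_-=\{|v|<|u|\}$, so scaling $v$ to zero retracts the pair
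$(B_p,B_p\cap Y_-)$ onto a $2m$-ball and the complement of its centre. Thus
the $p$th summand is generated by $D_p$. Since our cycle lies in $U$, it is
homologous to a cycle
$$Z=\sum_{p\in P}c_pD_p+E,\qquad E\text{ a chain in }Y_-.$$

For any such $Z$, away from $P$ the function $f$ is negative on $Z$ and
positive on $\sigma Z$. So the two cycles can meet only at points $p\in P$,
and near such a point they are $c_pD_p$ and $c_p\,\sigma D_p$. Both represent
$\alpha$, because $\sigma$ is isotopic to the identity.
Proposition~\ref{local} now gives
$$\alpha\cdot\alpha=Z\cdot\sigma Z=(-1)^m\sum_{p\in P}c_p^2.$$

Finally, if every $c_p$ is zero then $Z$ lies in $Y_-$, where $\re y\neq0$.
Hence $\alpha=0$ by Proposition~\ref{move}(b). This proves
Theorem~\ref{squares}, and with it Theorem~\ref{main}. \hfill$\square$

\paragraph{\bf Remarks} 1. Applying (\ref{formula}) to the difference of two
representatives shows that the $c_p$ depend only on $\alpha$. All of the above
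works equally with integer coefficients. So $\alpha\mapsto(c_p)$ embeds
$H_{2m}(Y,\Z)$, with $(-1)^m$ times its intersection form, isometrically in
the standard lattice $\Z^P$. This lattice plays the part of the top chain
group of the matroid complex in \cite{hausel-swartz}.

2. As a check, take $A=[1,\dots,1]$ and $\theta>0$, so that
$Y=T^*\mathbb{P}^m$. There are $m+1$ critical points. Near each of them the
zero section is $w=0$, which projects isomorphically onto the plane of $D_p$.
Thus every $c_p$ is $\pm1$, and (\ref{formula}) returns the familiar
self-intersection number $(-1)^m(m+1)$.

\end{document}
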